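\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, urlcolor=blue, citecolor=red]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ev}[1]{\langle #1 \rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle#2|}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Compatibility is complete Bell-locality]{Measurement compatibility is\\ complete Bell-locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

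\begin{abstract}
A Bell violation needs incompatible measurements, yet some incompatible measurements are Bell-local: they violate no bipartite inequality on any state. We show that the equivalence of the two notions is restored by a helper who is Bell-local. A finite family of POVMs, in any finite dimension and with any number of outcomes, is incompatible if and only if it can violate one explicit three-party Bell inequality in which the second party uses Bell-local measurements. For dichotomic POVMs the inequality is CHSH applied to a wiring, and the largest violation is bounded from both sides in terms of the compatibility norm. The proof rests on an exact description of Bell-locality for a pair of POVMs one of which is dichotomic. This description also shows that the qubit trine and a noisy Pauli measurement orthogonal to it are incompatible at every positive visibility, but Bell-local up to visibility $1/\sqrt3$. Hence, without a helper, incompatibility implies Bell non-locality only in the scenario of two dichotomic measurements.
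\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quantum measurements are \emph{incompatible} if they are not the marginals of a single joint measurement. Quantum correlations are \emph{Bell non-local} if no shared classical variable explains them. The second phenomenon requires the first \cite{Fin82}. It is a long-standing question to what extent the first forces the second.

Wolf, P\'erez-Garc\'ia and Fern\'andez \cite{WPF09} proved that every incompatible pair of dichotomic measurements violates the CHSH inequality \cite{CHSH69}, for a suitable state and suitable measurements of the other party. If Bell non-locality is replaced by steering, the same holds for all families of measurements \cite{QVB14,UMG14}. For Bell non-locality it does not. Following \cite{QBHB16}, incompatible qubit measurements that violate no bipartite Bell inequality were found by Hirsch, Quintino and Brunner \cite{HQB18} and by Bene and V\'ertesi \cite{BV18}. We call such measurements \emph{Bell-local}. Recently, Steffinlongo and Renner \cite{SR26} showed that three noisy Pauli measurements are Bell-local whenever they are pairwise compatible.

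Our starting point is the work of Loulidi and Nechita \cite{LN22}. They fix dichotomic measurements for Alice and compare two norms: the compatibility norm of \cite{BJN22}, and the largest value that these measurements can reach in a given XOR game. They ask for which games the two norms agree, and find that their comparison gives equality only for CHSH and its variants. They leave open the case of more outcomes and the case of inequalities with marginal terms.

The strongest positive result beyond \cite{WPF09} that we know of is due to Pl\'avala, G\"uhne and Quintino \cite{PGQ24}. Building on \cite{AMH23}, they prove that every incompatible family on a \emph{qubit} violates a Bell inequality when sufficiently many parties all use it. They give no bound on the number of parties. In higher dimensions they show that a counterexample would produce bound entangled states with a negative partial transpose. Faisal has since constructed such states \cite{Fai26}, so this implication can no longer be used to exclude counterexamples.

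In this work we obtain an equivalence in every dimension, with three parties and an explicit inequality. The helping party is subject to one condition: his measurements must be Bell-local, so that he and the third party can never violate a Bell inequality by themselves. We call Alice's measurements \emph{completely Bell-local} if adding them to such an experiment always leaves it local. The name is meant to recall complete positivity. Our main theorem reads
\begin{center}
\boxed{\emph{compatible} \;=\; \emph{completely Bell-local}.}
\end{center}
Thus every incompatible family \emph{activates} the non-locality of some Bell-local device. For quantum states, results of this type go back to Masanes, Liang and Doherty \cite{MLD08}; see also \cite{NV11,Pal12}. Our construction is of a different nature.

The idea is as follows. Bob holds two measurements which exactly saturate a bipartite Bell inequality. We perturb one of them by adding rare outcomes, which we think of as \emph{requests}. On request $x$, Alice performs her measurement $x$, and her outcome is used in place of Bob's. The effects of the requests are built from a witness of Alice's incompatibility. A local model for Bob may depend non-linearly on his reduced state, so it can answer each request in the best \emph{classical} way for that state. We tune the perturbation so that this is just enough. Alice answers by measuring a system entangled with Bob's, and she does better precisely because her measurements are incompatible.

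The main task is to prove that Bob's pair is local for all states and all POVMs of the third party. To this end we characterize Bell-locality exactly, for every pair in which one measurement is dichotomic. As in \cite{SR26}, the hidden variable is a deterministic strategy of the party whose measurements are fixed. It is known that finitely many settings of the other party suffice in general \cite{SR26,ZG26}. For our pairs we identify the relevant inequalities: they are indexed by the balanced collections of cooperative game theory \cite{Bon63,Sha67}. The same characterization gives an incompatible Bell-local pair with three and two outcomes. The counterexamples cited above all use at least three measurements.

Section \ref{sec:main} states the results. Section \ref{sec:compatibility} recalls compatibility and prepares a witness. Section \ref{sec:bell} introduces the three-party inequality and proves the easy half of the main theorem. Section \ref{sec:pairs} characterizes Bell-local pairs, and Section \ref{sec:scenarios} applies this to the two-party problem. Section \ref{sec:activation} constructs the helper and completes the proof.

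\section{Main results}\label{sec:main}

Throughout, $A=(A_{a|x})$ is a family of $N$ POVMs on $\C^d$, with settings $x\in[N]$ and outcomes $a\in[K]$, where $K\ge2$. Unequal numbers of outcomes are covered by adding zero effects.

\begin{definition}\label{def:local}
A family of POVMs is \emph{Bell-local} if, for every bipartite state and all POVMs of the other party, the resulting behaviour is local.

A family $A$ is \emph{completely Bell-local} if the three-party behaviour is local whenever Alice uses $A$, Bob uses a Bell-local family, and Charlie's POVMs and the shared state are arbitrary.
\end{definition}

One Bell inequality, depending only on $N$ and $K$, will suffice. Bob has two settings. The setting $B$ has outcomes $b\in\{1,\dots,K,r_1,\dots,r_N\}$, and the setting $T$ has outcomes $t\in\{0,1\}$. Charlie has settings $k\in[K]$ with outcomes $c\in\{0,1\}$. The inequality is $J\ge0$, where
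\begin{equation}\label{eq:J}
\begin{split}
J:=\sum_{k=1}^K\Big[&\P(b=k,c=1\,|\,B,k)+\sum_{x=1}^N\P(a=k,b=r_x,c=1\,|\,x,B,k)\\
&+\P(t=1,c=0\,|\,T,k)\Big]-\P(t=1\,|\,T).
\end{split}
\end{equation}
Let $\Delta(A)$ be the supremum of $-J$ when Alice uses $A$, Bob uses a Bell-local pair, and Charlie's measurements and the state are arbitrary. We compare it with the white noise robustness
$$\delta(A):=\min\Big\{\delta\ge0\ :\ \text{the POVMs }\ \frac{A_{a|x}+\delta I/K}{1+\delta}\ \text{ are compatible}\Big\}.$$

\begin{theorem}\label{thm:main}
For all $d$, $N$ and $K$, a family $A$ is compatible if and only if it is completely Bell-local. More precisely,
\begin{equation}\label{eq:main}
\frac{\delta(A)^2}{2880\,K^{11}N^2}\ \le\ \Delta(A)\ \le\ (K-1)\,\delta(A).
\end{equation}
For the lower bound, it suffices that Bob's pair acts on $\C^K\otimes\C^d$ and that Charlie uses projective measurements on $\C^K$ which depend only on $K$.
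\end{theorem}

The constants do not depend on $d$, and we have not tried to optimize them. For $K=2$ we have $\delta(A)=\max\{\|A\|_c-1,0\}$, where $\|\cdot\|_c$ is the compatibility norm. In this case $J\ge0$ is the CHSH inequality between Charlie and a wiring of the other two devices.

The tool behind Theorem \ref{thm:main} concerns a POVM $(B_b)_{b\in\Omega}$ together with a dichotomic POVM $(T,I-T)$. For $S\subseteq\Omega$ write $B_S=\sum_{b\in S}B_b$. Weights $w_S\ge0$ on the non-empty subsets of $\Omega$ are \emph{balanced} if $\sum_{S\ni b}w_S=1$ for every $b\in\Omega$.

\begin{theorem}\label{thm:pairs}
The pair $(B,T)$ is Bell-local if and only if, for every balanced $w$, there are self-adjoint matrices $Y_S$ such that
\begin{equation}\label{eq:sdp}
Y_S\le B_S,\qquad Y_S\le T,\qquad \sum_S w_SY_S\ge T .
\end{equation}
It suffices to check the finitely many extreme balanced weights.
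\end{theorem}

For $|\Omega|=2$ this is the theorem of \cite{WPF09}. For $|\Omega|=3$ the two notions already separate. Put $\sigma_k=\cos(2\pi k/3)\,\sigma_X+\sin(2\pi k/3)\,\sigma_Y$ for $k=1,2,3$.

\begin{theorem}\label{thm:trine}
Let $B_k=\frac13(I+\sigma_k)$ be the trine POVM, and let $T=\frac12(I+\xi\sigma_Z)$ with $0\le\xi\le1$. The pair $(B,T)$ is compatible if and only if $\xi=0$. It is Bell-local if and only if $\xi\le1/\sqrt3$.
\end{theorem}

\begin{corollary}\label{cor:scenarios}
Let $N\ge2$ and $k_1,\dots,k_N\ge2$. Every incompatible family with $k_1,\dots,k_N$ outcomes violates a bipartite Bell inequality if and only if $N=2$ and $k_1=k_2=2$.
\end{corollary}

\section{Compatibility of quantum measurements}\label{sec:compatibility}

A POVM is a tuple of positive semidefinite matrices with sum $I$. An \emph{effect} is an operator $C$ with $0\le C\le I$.

\begin{definition}
The family $A$ is \emph{compatible} if there is a POVM $(G_\lambda)_{\lambda\in[K]^N}$ such that
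\begin{equation}\label{eq:parent}
A_{a|x}=\sum_{\lambda\,:\,\lambda_x=a}G_\lambda\qquad\text{for all }a,x.
\end{equation}
\end{definition}

For $\delta\ge0$ write $A^{(\delta)}_{a|x}=(A_{a|x}+\delta I/K)/(1+\delta)$. The compatible families form a compact convex set. This set contains $A^{(N-1)}$: perform one measurement chosen at random, and guess the other outcomes uniformly. Hence $\delta(A)\le N-1$, and $\delta(A)=0$ exactly when $A$ is compatible.

For $K=2$, identify $A$ with the observables $A_{1|x}-A_{2|x}$. Then $A^{(\delta)}=A/(1+\delta)$. A tuple of observables is compatible if and only if its compatibility norm is at most one \cite{BJN22,LN22}. This gives the formula $\delta(A)=\max\{\|A\|_c-1,0\}$ used above.

Incompatibility is detected by linear witnesses; see for instance \cite{CHT19}. We need them in the following normalization.

\begin{lemma}\label{lem:witness}
Let $0<\delta<\delta(A)$. There are matrices $F_{a|x}$ on $\C^d$ with $0\le F_{a|x}\le KI$, and a unit vector $\phi\in\C^d\otimes\C^d$, such that
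\begin{align}
\sum_xF_{\lambda_x|x}&\ge(N-1)I\qquad\text{for all }\lambda\in[K]^N,\label{eq:F1}\\
\sum_{x,a}\langle\phi|A_{a|x}\otimes F_{a|x}|\phi\rangle&<N-1-\delta.\label{eq:F2}
\end{align}
\end{lemma}

\begin{proof}
The tuples of the form \eqref{eq:parent}, with arbitrary $G_\lambda\ge0$, form a closed convex cone. It does not contain $A^{(\delta)}$. By separation there are self-adjoint $W_{a|x}$ with
$$\sum_xW_{\lambda_x|x}\ge0\quad\text{for all }\lambda,\qquad\qquad\sum_{x,a}\Tr\big[W_{a|x}A^{(\delta)}_{a|x}\big]<0.$$
After adding a small multiple of $I$, the matrices on the left are positive definite. Put $\overline W_x=\frac1K\sum_aW_{a|x}$ and $\rho=\sum_x\overline W_x$. Averaging over $\lambda$ shows that $\rho>0$, and we rescale so that $\Tr\rho=1$. Let
$$H_{a|x}=\rho^{-1/2}\big(W_{a|x}-\overline W_x\big)\rho^{-1/2}.$$
Then $\sum_aH_{a|x}=0$, and $\sum_xH_{\lambda_x|x}\ge-I$ for all $\lambda$. Averaging the last inequality over all coordinates of $\lambda$ but one gives $H_{a|x}\ge-I$. Hence also $H_{a|x}\le(K-1)I$. The violated inequality becomes
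$$1+\frac1{1+\delta}\sum_{x,a}\Tr\big[\rho^{1/2}A_{a|x}\rho^{1/2}H_{a|x}\big]<0 .$$
Take $F_{a|x}=(I+H_{a|x})^\top$ and $\phi=(\rho^{1/2}\otimes I)\sum_i|ii\rangle$. Since $\langle\phi|X\otimes Y|\phi\rangle=\Tr[\rho^{1/2}X\rho^{1/2}Y^\top]$, all the claims follow.
\end{proof}

\section{Bell inequalities and Bell-local measurements}\label{sec:bell}

A behaviour of two or three parties is \emph{local} if it is a convex combination of deterministic behaviours, in which each party's outcome is a function of that party's setting alone. For three parties, this is the usual notion of full locality.

\begin{proposition}\label{prop:valid}
Every local behaviour satisfies $0\le J\le K-1$.
\end{proposition}

\begin{proof}
Consider a deterministic behaviour with outcomes $(a_x)_x$, $(b,t)$ and $(c_k)_k$. Put $b'=b$ if $b\in[K]$, and $b'=a_x$ if $b=r_x$. Then
$$J=c_{b'}+t\sum_{k}(1-c_k)-t .$$
This equals $c_{b'}$ if $t=0$, and $\sum_{k\ne b'}(1-c_k)$ if $t=1$.
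\end{proof}

\begin{remark}\label{rem:wiring}
The outcome $b'$ is produced by a wiring: Bob measures $B$, and if he obtains $r_x$, then Alice measures $x$. The wired device is the pair
$$B'_k=I\otimes B_k+\sum_xA_{k|x}\otimes B_{r_x},\qquad T'=I\otimes T,$$
and $J\ge0$ is a bipartite Bell inequality between this pair and Charlie. For $K=2$, put $\beta=3-2b'$, $\tau=2t-1$ and $\zeta_k=2c_k-1$. Then
$$4J=2+\ev{\beta\zeta_1}-\ev{\beta\zeta_2}-\ev{\tau\zeta_1}-\ev{\tau\zeta_2},$$
which is the CHSH expression.
\end{remark}

\begin{proposition}\label{prop:easy}
A compatible family is completely Bell-local. For every family $A$ we have $\Delta(A)\le(K-1)\delta(A)$.
\end{proposition}

\begin{proof}
Let $A$ be compatible, with joint POVM $G$. Conditioned on the outcome $\lambda$ of $G$, Alice answers deterministically, while Bob and Charlie share some quantum state. Their behaviour on this state is local, because Bob's family is Bell-local. Averaging over $\lambda$ gives a local model for the three parties.

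For general $A$, put $\delta=\delta(A)$ and write $A_{a|x}=(1+\delta)A^{(\delta)}_{a|x}-\delta I/K$. Both $A^{(\delta)}$ and the trivial family $(I/K)$ are compatible. Since $J$ is affine in Alice's POVMs, Proposition \ref{prop:valid} gives $J\ge-\delta(K-1)$.
\end{proof}

\section{Bell-locality of pairs with a dichotomic measurement}\label{sec:pairs}

In this section Bob holds a POVM $(B_b)_{b\in\Omega}$ and an effect $T$, which corresponds to the outcome $t=1$. For a state $\rho$ of Bob's system and $S\subseteq\Omega$, define
$$g_\rho(S):=\min_{0\le\omega\le\rho}\ \Tr[\omega B_S]+\Tr[(\rho-\omega)T].$$
Suppose that Bob and Charlie share a state with marginal $\rho$. An effect $C$ of Charlie prepares on Bob's side a matrix $\omega$ with $0\le\omega\le\rho$. Therefore
\begin{equation}\label{eq:g}
\big\langle B_S\otimes C+T\otimes(I-C)\big\rangle\ \ge\ g_\rho(S).
\end{equation}
If the shared state is pure, every such $\omega$ arises in this way, so equality holds for some $C$. Semidefinite programming duality gives
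\begin{equation}\label{eq:gdual}
g_\rho(S)=\sup\big\{\Tr[\rho Y]\ :\ Y\le B_S,\ Y\le T\big\},
\end{equation}
since the program on the right is strictly feasible. Note that $g_\rho$ is increasing in $S$, that $g_\rho(\emptyset)=0$, and that $g_\rho(S)\le\Tr[\rho T]$.

For $\kappa\in\R^\Omega$ write $\kappa(S)=\sum_{b\in S}\kappa_b$. The next statement contains Theorem \ref{thm:pairs}.

\begin{theorem}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
\item The pair $(B,T)$ is Bell-local.
\item For every balanced $w$ and every state $\rho$, we have $\sum_Sw_S\,g_\rho(S)\ge\Tr[\rho T]$.
\item For every balanced $w$, the system \eqref{eq:sdp} has a solution.
\item For every state $\rho$ there is $\kappa\in\R^\Omega$ with $\kappa(\Omega)=\Tr[\rho T]$ and $\kappa(S)\le g_\rho(S)$ for all $S\subseteq\Omega$.
\end{enumerate}
In (2) and (3) it suffices to consider extreme balanced weights.
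\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Give Charlie one dichotomic setting for each $S$. Every local behaviour satisfies
$$\sum_Sw_S\big[\P(b\in S,c=1\,|\,B,S)+\P(t=1,c=0\,|\,T,S)\big]\ \ge\ \P(t=1\,|\,T).$$
Indeed, for a deterministic behaviour this is trivial if $t=0$. If $t=1$, every $S$ containing $b$ contributes exactly $w_S$, and these weights add up to one. Apply the inequality to a purification of $\rho$ and to effects achieving equality in \eqref{eq:g}.

(2)$\Leftrightarrow$(3). Fix $w$. By \eqref{eq:gdual} and the minimax theorem,
$$\min_\rho\Big(\sum_Sw_Sg_\rho(S)-\Tr[\rho T]\Big)=\sup_{Y_S\le B_S,\,Y_S\le T}\ \lambda_{\min}\Big[\sum_Sw_SY_S-T\Big].$$
The supremum is attained. Indeed, along a maximizing sequence each $Y_S$ is bounded above and $\sum_Sw_SY_S$ is bounded below, so the $Y_S$ with $w_S>0$ stay bounded. This proves the equivalence for each fixed $w$. Since (2) is linear in $w$, extreme weights suffice.

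(2)$\Rightarrow$(4). This is the Bondareva--Shapley argument \cite{Bon63,Sha67}. By linear programming duality,
$$\max\big\{\kappa(\Omega):\kappa(S)\le g_\rho(S)\text{ for all }S\big\}=\min_{w\text{ balanced}}\sum_Sw_Sg_\rho(S).$$
The right side is at least $\Tr[\rho T]$ by (2). The left side is at most $g_\rho(\Omega)\le\Tr[\rho T]$.

(4)$\Rightarrow$(1). Fix a shared state, let $\rho$ be Bob's marginal, and take $\kappa$ from (4). It is non-negative, because $\kappa_b\ge\Tr[\rho T]-g_\rho(\Omega\setminus\{b\})\ge0$. For a POVM $(C_c)$ of Charlie put
$$p(b,c)=\ev{B_b\otimes C_c},\qquad p_T(c)=\ev{T\otimes C_c}.$$
Consider the network with an edge of capacity $\kappa_b$ from the source to each $b$, an edge of capacity $p(b,c)$ from each $b$ to each $c$, and an edge of capacity $p_T(c)$ from each $c$ to the sink. Take a cut whose source side contains a set $S$ of Bob's outcomes and a set $V$ of Charlie's outcomes, and put $C=\sum_{c\notin V}C_c$. By \eqref{eq:g}, the capacity of the cut is
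$$\kappa(\Omega\setminus S)+\big\langle B_S\otimes C+T\otimes(I-C)\big\rangle\ \ge\ \kappa(\Omega\setminus S)+g_\rho(S)\ \ge\ \kappa(\Omega).$$
Also $\sum_cp_T(c)=\Tr[\rho T]=\kappa(\Omega)$. By the max-flow min-cut theorem \cite{FF56}, there is a flow $f$ with
$$0\le f(b,c)\le p(b,c),\qquad\sum_cf(b,c)=\kappa_b,\qquad\sum_bf(b,c)=p_T(c).$$
Define a probability distribution of $(b,t,c)$ by $q(b,1,c)=f(b,c)$ and $q(b,0,c)=p(b,c)-f(b,c)$. Its marginals on $(b,c)$ and on $(t,c)$ are the quantum ones. Its marginal on $(b,t)$ is
$$q(b,1)=\kappa_b,\qquad q(b,0)=\Tr[\rho B_b]-\kappa_b,$$
and this does not depend on Charlie's POVM. So we can use $(b,t)$ as the hidden variable. Bob outputs $b$ or $t$, and Charlie samples $c$ from $q(\,\cdot\,|\,b,t)$.
\end{proof}

\begin{remark}\label{rem:wpf}
Let $\Omega=\{1,2\}$, and take $w_{\{1\}}=w_{\{2\}}=1$. A solution of \eqref{eq:sdp} satisfies $Y_{\{1\}}\ge T-Y_{\{2\}}\ge0$. With $Y=Y_{\{1\}}$, the matrices
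$$Y,\qquad T-Y,\qquad B_1-Y,\qquad B_2-T+Y$$
are positive semidefinite and form a joint POVM. Thus Bell-local pairs of dichotomic POVMs are compatible, which is the theorem of \cite{WPF09}.
\end{remark}

\section{Scenarios in which incompatibility implies non-locality}\label{sec:scenarios}

We repeatedly use that $\alpha I+\beta\sigma_k+\mu\sigma_Z\ge0$ if and only if $\alpha\ge\sqrt{\beta^2+\mu^2}$. In particular, for the pair of Theorem \ref{thm:trine},
\begin{equation}\label{eq:half}
\tfrac12B_k\le T\iff\tfrac12B_k\le I-T\iff 1+9\xi^2\le4\iff\xi\le1/\sqrt3 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:trine}]
The $B_k$ have rank one. So a joint POVM would express $T$ as a linear combination of the $B_k$. These have no $\sigma_Z$ component, which forces $\xi=0$. For $\xi=0$ the second POVM is trivial and the pair is compatible.

Suppose that the pair is Bell-local. Then so is its coarse-graining with effects $B_1$ and $T$, which is therefore compatible by Remark \ref{rem:wpf}. Since $B_1$ has rank one, there is $\theta\in[0,1]$ with $\theta B_1\le T$ and $(1-\theta)B_1\le I-T$. One of $\theta$ and $1-\theta$ is at least $1/2$, so \eqref{eq:half} gives $\xi\le1/\sqrt3$.

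Conversely, let $\xi\le1/\sqrt3$, and write $k^c=\{1,2,3\}\setminus\{k\}$. Every balanced $w$ is a convex combination of the following weights:
\begin{enumerate}
\item[(a)] weight $1$ on $\{1,2,3\}$;
\item[(b)] weight $1$ on $\{k\}$ and on $k^c$, for some $k$;
\item[(c)] weight $1$ on each singleton;
\item[(d)] weight $1/2$ on each $k^c$.
\end{enumerate}
To see this, subtract multiples of (a) and (b) until $w_{\{1,2,3\}}=0$ and $w_{\{k\}}w_{k^c}=0$ for every $k$. The remainder still covers all outcomes equally, so $w_{\{k\}}-w_{k^c}$ does not depend on $k$. Hence the remainder is a multiple of (c) or of (d).

We solve \eqref{eq:sdp} in each case. For (a), take $Y=T$. For (b), take $Y_{\{k\}}=\frac12B_k$ and $Y_{k^c}=T-\frac12B_k$, and use \eqref{eq:half}. For (c) and (d), put
$$Y_k^\pm=\tfrac16\big(I+\tfrac32\sigma_k\pm\xi\sigma_Z\big),\qquad T^+=T,\qquad T^-=I-T.$$
Then $\sum_kY_k^\pm=T^\pm$. Since $\xi^2\le1/3$, we also have
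$$6(B_k-Y_k^\pm)=I+\tfrac12\sigma_k\mp\xi\sigma_Z\ge0,\qquad 6(T^\pm-Y_k^\pm)=2I-\tfrac32\sigma_k\pm2\xi\sigma_Z\ge0 .$$
So $Y_{\{k\}}=Y_k^+$ solves (c). The matrices $Y_{k^c}=T-B_k+Y_k^-$ lie below $T$ and below $I-B_k$, and they add up to $2T$. So they solve (d). By Theorem \ref{thm:criterion}, the pair is Bell-local.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scenarios}]
The case of two dichotomic POVMs is Remark \ref{rem:wpf}. Adding zero effects or trivial POVMs to a family preserves both incompatibility and Bell-locality. If some $k_x\ge3$, use Theorem \ref{thm:trine}. Otherwise $N\ge3$, and we use the three dichotomic qubit POVMs of \cite{BV18}, which are incompatible and Bell-local.
\end{proof}

\section{The relation between incompatibility and complete Bell-locality}\label{sec:activation}

Let $A$ be incompatible. Fix $0<\delta<\delta(A)$, so that $\delta<N$, and take $F_{a|x}$ and $\phi$ from Lemma \ref{lem:witness}. We first build a pair on $\C^K$ that saturates a Bell inequality. We then perturb it on $\C^K\otimes\C^d$ using the witness.

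\subsection{The helper's measurements}

Put $\gamma=\sqrt{1-1/K}$, so that $\gamma\ge1/\sqrt2$ and $1-\gamma\ge1/(2K)$. Choose unit vectors $u_1,\dots,u_K\in\R^K$ with $\langle u_k,u_l\rangle=\gamma$ for $k\neq l$. They form a basis, and the smallest eigenvalue of their Gram matrix is $1-\gamma$. Let $v_1,\dots,v_K$ be the dual basis, and put $\Pi_k=\ketbra{u_k}{u_k}$ and $E_k=\ketbra{v_k}{v_k}$. Then
\begin{equation}\label{eq:frames}
\sum_k\Pi_k\ge\frac{I}{2K},\qquad\sum_kE_k=\Big(\sum_k\Pi_k\Big)^{-1}\le2KI,\qquad\Pi_kE_l\Pi_k=\begin{cases}\Pi_k&\text{if }l=k,\\0&\text{otherwise.}\end{cases}
\end{equation}
With $M=9K^2$, define
$$T=\frac1{K-1}\sum_k\Pi_k,\qquad Y_k=T-\Pi_k,\qquad D_k=Y_k+M(I-\Pi_k).$$
Note that $\sum_kY_k=T$, that $I/(2K^2)\le T\le2I$, and that $\|Y_k\|\le2$.

\begin{lemma}\label{lem:D}
We have $D_k\ge I/(2K^2)$ for all $k$, and $D_k+D_l\ge T+I$ for $k\ne l$.
\end{lemma}

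\begin{proof}
By the choice of $\gamma$,
$$\langle u_k|Y_k|u_k\rangle=\frac{1+(K-1)\gamma^2}{K-1}-1=\frac1{K(K-1)}\ge\frac1{K^2}.$$
For $h=\alpha u_k+h'$ with $h'\perp u_k$, it follows that
$$\langle h|D_k|h\rangle\ge\frac{|\alpha|^2}{K^2}-4|\alpha|\|h'\|+(M-2)\|h'\|^2\ge\frac{|\alpha|^2}{2K^2}+(K^2-2)\|h'\|^2\ge\frac{\|h\|^2}{2K^2}.$$
Next, $\|\Pi_k+\Pi_l\|=1+\gamma$ for $k\ne l$. Hence
\[
D_k+D_l-T=T-\Pi_k-\Pi_l+M(2I-\Pi_k-\Pi_l)\ge\big(M(1-\gamma)-2\big)I\ge I.\qedhere
\]
\end{proof}

From now on Bob's space is $\C^K\otimes\C^d$, and matrices on $\C^K$ are extended by the identity on $\C^d$. Set
$$R_x=\sum_kE_k\otimes F_{k|x},\qquad s=\frac{N-1-\delta/2}{K},\qquad L=2K^2N,\qquad\epsilon=\frac{\delta}{144K^7N^2}.$$
By \eqref{eq:frames},
\begin{equation}\label{eq:R}
0\le R_x\le2K^2I,\qquad\Pi_kR_x\Pi_k=\Pi_k\otimes F_{k|x}.
\end{equation}
Moreover $0<Ks<N$, because $\delta<\delta(A)\le N-1$. On the outcome set $\Omega=\{1,\dots,K,r_1,\dots,r_N\}$, define
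\begin{equation}\label{eq:helper}
B_k=D_k-\epsilon s\,\Pi_k,\qquad B_{r_x}=\epsilon R_x .
\end{equation}
We have $\epsilon s\le1/(2K^2)$ and $\epsilon L\le1/(2K^2)$. With Lemma \ref{lem:D}, this gives
\begin{equation}\label{eq:order}
B_b\ge0,\qquad B_k+B_l\ge T\quad(k\ne l),\qquad\sum_xB_{r_x}\le T .
\end{equation}

It remains to normalize. The matrix $\Lambda=\sum_{b\in\Omega}B_b$ satisfies $\Lambda\ge T>0$ and $\|\Lambda\|\le K(M+2)+1\le10K^3$. Bob's measurements are the POVM and the effect
$$\widehat B_b=\Lambda^{-1/2}B_b\Lambda^{-1/2},\qquad\widehat T=\Lambda^{-1/2}\,T\Lambda^{-1/2}.$$

\subsection{The helper is Bell-local}

Let $\psi$ be a unit vector shared by Bob and Charlie, and write $\ev X=\langle\psi|X|\psi\rangle$. We omit tensor signs between Bob's operators and Charlie's effects $C$; these commute. Define
$$e_k(C)=\|(\Pi_k-C)\psi\|,\qquad e_k=\inf_{0\le C\le I}e_k(C),\qquad e=\max_ke_k .$$
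The number $e$ measures how badly Charlie fails to predict the projections $\Pi_k$. The second part of the next lemma is an approximate form of the trace property of synchronous correlations \cite{PSSTW16}.

\begin{lemma}\label{lem:estimates}
Let $X$ be a self-adjoint matrix on Bob's space, $F$ a self-adjoint matrix on $\C^d$, and $C$ an effect of Charlie. Then, for all $k$ and $l$,
\begin{align}
\big|\ev{XC}-\ev{\Pi_kX\Pi_k}\big|&\le2\|X\|\,e_k(C),\label{eq:est1}\\
\big|\ev{\Pi_k\otimes F}-\ev{\Pi_l\otimes F}\big|&\le6\|F\|\,e.\label{eq:est2}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from the identity
$$XC-\Pi_kX\Pi_k=\Pi_kX(C-\Pi_k)+(C-\Pi_k)(I-\Pi_k)X .$$
For the second, let $k\ne l$. For any operator $Q$ of Bob we have $[\Pi_k,Q]=[\Pi_k-C,Q]$, so $|\ev{[\Pi_k,Q]}|\le2\|Q\|e_k$. Take $Q=\Pi_l\Pi_k\otimes F$, which has norm $\gamma\|F\|$. This gives
$$\big|\gamma^2\ev{\Pi_k\otimes F}-\ev{\Pi_l\Pi_k\otimes F}\big|\le2\gamma\|F\|e .$$
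The same holds with $k$ and $l$ exchanged. The numbers $\ev{\Pi_l\Pi_k\otimes F}$ and $\ev{\Pi_k\Pi_l\otimes F}$ have the same real part. Hence the left side of \eqref{eq:est2} is at most $4\|F\|e/\gamma\le6\|F\|e$.
\end{proof}

\begin{proposition}\label{prop:helper-local}
The pair $(\widehat B,\widehat T)$ is Bell-local.
\end{proposition}

\begin{proof}
We verify condition (4) of Theorem \ref{thm:criterion}. Given a state of Bob's system, take a purification $\widehat\psi$, and let $\psi$ be the unit vector proportional to $\Lambda^{-1/2}\widehat\psi$. Passing from $(\widehat B,\widehat T,\widehat\psi)$ to $(B,T,\psi)$ multiplies all the quantities in (4) by the same positive number. So we may work with
$$g(S)=\inf_{0\le C\le I}\ev{B_SC+T(I-C)},$$
and we must find $\kappa$ with $\kappa(\Omega)=\ev T$ and $\kappa(S)\le g(S)$ for all $S$. Our first candidate is
\begin{align*}
\kappa_k&=\ev{Y_k}-\epsilon s\ev{\Pi_k}+\tfrac12e_k^2-2\epsilon^2L^2,\\
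\kappa_{r_x}&=\epsilon\Big(\min_{k}\,\ev{\Pi_k\otimes F_{k|x}}-4K^2e\Big).
\end{align*}
The minimum in the second line is the best classical answer to the request $x$. For $U\subseteq[N]$ write $r_U=\{r_x:x\in U\}$ and $R_U=\sum_{x\in U}R_x$.

\smallskip
\emph{Step 1: sets of the form $S=\{k\}\cup r_U$.} Put $X=R_U-s\Pi_k$, so that $\|X\|\le L$. We have $B_S=Y_k+M(I-\Pi_k)+\epsilon X$ and $T=Y_k+\Pi_k$. Since $M\ge1$ and $C^2\le C$,
$$M(I-\Pi_k)C+\Pi_k(I-C)\ \ge\ \Pi_k+C-2\Pi_kC\ \ge\ (\Pi_k-C)^2 .$$
Together with \eqref{eq:est1}, this gives
\begin{align*}
\ev{B_SC+T(I-C)}&\ge\ev{Y_k}+e_k(C)^2+\epsilon\ev{\Pi_kX\Pi_k}-2\epsilon L\,e_k(C)\\
&\ge\ev{Y_k}+\tfrac12e_k^2-2\epsilon^2L^2+\epsilon\ev{\Pi_kX\Pi_k}.
\end{align*}
By \eqref{eq:R}, the last line equals $\kappa_k+\epsilon\sum_{x\in U}\ev{\Pi_k\otimes F_{k|x}}$, which is at least $\kappa(S)$. So $\kappa(S)\le g(S)$.

\smallskip
\emph{Step 2: sets of the form $S=r_U$.} By \eqref{eq:order} we have $B_S\le T$, so $g(S)=\epsilon\ev{R_U}$. For every effect $C$, \eqref{eq:R} and \eqref{eq:est1} give
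$$\ev{R_x}\ge\ev{R_xC}\ge\ev{\Pi_1\otimes F_{1|x}}-4K^2e_1(C).$$
Hence $\epsilon\ev{R_x}\ge\kappa_{r_x}$ for every $x$, and again $\kappa(S)\le g(S)$.

\smallskip
\emph{Step 3: the total mass.} Let $\lambda_x$ achieve the minimum in $\kappa_{r_x}$. By \eqref{eq:est2} and the witness property \eqref{eq:F1},
$$\sum_x\kappa_{r_x}\ge\epsilon\Big(\sum_x\ev{\Pi_1\otimes F_{\lambda_x|x}}-(6K+4K^2)Ne\Big)\ge\epsilon\big((N-1)\ev{\Pi_1}-7K^2Ne\big).$$
By \eqref{eq:est2} with $F=I$, and by \eqref{eq:frames},
$$s\sum_k\ev{\Pi_k}\le\Big(N-1-\frac\delta2\Big)\ev{\Pi_1}+6Ne,\qquad\ev{\Pi_1}\ge\frac1{2K^2}-6e .$$
We add these estimates, using $\sum_kY_k=T$, $\delta<N$ and $7K^2N+9N\le5L$:
\begin{align*}
\kappa(\Omega)-\ev T&\ge\frac{\epsilon\delta}2\ev{\Pi_1}-\epsilon(7K^2N+6N)e+\frac{e^2}2-2K\epsilon^2L^2\\
&\ge\frac{\epsilon\delta}{4K^2}-5\epsilon Le+\frac{e^2}2-2K\epsilon^2L^2\\
&\ge\frac{\epsilon\delta}{4K^2}-\Big(\frac{25}2+2K\Big)\epsilon^2L^2\ \ge\ \frac{\epsilon\delta}{4K^2}-9K\epsilon^2L^2 .
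\end{align*}
The last expression is zero, by the choice of $\epsilon$.

\smallskip
\emph{Step 4: the remaining sets.} Steps 1 and 2 cover all sets with at most one element of $[K]$. This family is closed under taking subsets, and $g$ is increasing. So the inequalities $\kappa(S)\le g(S)$ on this family remain true when we replace the negative entries of $\kappa$ by zero. This does not decrease $\kappa(\Omega)$, and we then scale $\kappa$ down until $\kappa(\Omega)=\ev T$. If $S$ contains two elements of $[K]$, then $B_S\ge T$ by \eqref{eq:order}. Therefore $g(S)=\ev T\ge\kappa(S)$. Condition (4) holds.
\end{proof}

\subsection{The violation}

\begin{proposition}\label{prop:violation}
Let Alice use $A$, let Bob use $(\widehat B,\widehat T)$, and let Charlie's outcome $c=1$ for the setting $k$ have the effect $\Pi_k$ on $\C^K$. There is a pure state on which
$$J<-\frac{\delta^2}{2880\,K^{11}N^2}.$$
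\end{proposition}

\begin{proof}
Let $\Phi=K^{-1/2}\sum_i|ii\rangle$ be shared between Bob's factor $\C^K$ and Charlie. Let $\phi$ be shared between Alice and Bob's factor $\C^d$. Put $\psi_0=\phi\otimes\Phi$, and let the three parties share the unit vector proportional to $\Lambda^{1/2}\psi_0$. Write $C_k$ for Charlie's copy of $\Pi_k$, and $\ev{\,\cdot\,}_0$ for expectations in $\psi_0$. Every term of \eqref{eq:J} involves some $\widehat B_b$ or $\widehat T$, so
$$\ev\Lambda_0\,J=\sum_k\ev{B_kC_k+T(I-C_k)}_0-\ev T_0+\epsilon\sum_{x,k}\ev{A_{k|x}R_xC_k}_0 .$$
The matrices $\Pi_k$ are real, so $C_k\psi_0=\Pi_k\psi_0$. Hence
$$\ev{B_kC_k+T(I-C_k)}_0=\ev{Y_k}_0-\frac{\epsilon s}K,$$
and the sum of these terms is $\ev T_0-\epsilon s$. Moreover $\langle\Phi|E_l\otimes\Pi_k|\Phi\rangle$ equals $1/K$ if $l=k$, and zero otherwise. By \eqref{eq:F2},
$$\ev\Lambda_0\,J=\frac\epsilon K\Big(\sum_{x,k}\langle\phi|A_{k|x}\otimes F_{k|x}|\phi\rangle-Ks\Big)<-\frac{\epsilon\delta}{2K}.$$
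We conclude using $0<\ev\Lambda_0\le10K^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:easy} shows that compatible families are completely Bell-local, and gives the upper bound in \eqref{eq:main}. If $A$ is incompatible, Propositions \ref{prop:valid}, \ref{prop:helper-local} and \ref{prop:violation} show that it is not completely Bell-local. Letting $\delta$ tend to $\delta(A)$ gives the lower bound. If $A$ is compatible, the lower bound only says that $\Delta(A)\ge0$, and $J=0$ is attained by trivial measurements.
\end{proof}

\subsection{Consequences}

The first consequence identifies the compatibility norm, for every $N$, with a quantity defined by Bell inequalities.

\begin{corollary}
For every tuple $A=(A_1,\dots,A_N)$ of self-adjoint matrices,
$$\|A\|_c=\inf\big\{\theta>0\ :\ A/\theta\text{ is a completely Bell-local tuple of dichotomic observables}\big\}.$$
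If the $A_x$ are dichotomic observables, then $\|A\|_c>1$ if and only if the wiring of $A$ with some Bell-local pair, as in Remark \ref{rem:wiring}, violates the CHSH inequality.
\end{corollary}

\begin{proof}
The tuple $A/\theta$ consists of compatible observables exactly when $\|A\|_c\le\theta$. Apply Theorem \ref{thm:main} with $K=2$, and Remark \ref{rem:wiring}.
\end{proof}

The second consequence is that three parties are enough for two Bell-local devices to activate each other.

\begin{corollary}
There is a non-local three-party behaviour in which Alice and Bob both use Bell-local measurements. In particular, Bell-local families are not closed under wirings.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} and Remark \ref{rem:wiring} to the pair of Theorem \ref{thm:trine} with $0<\xi\le1/\sqrt3$.
\end{proof}

Finally, the helper need not know Alice's measurements.

\begin{corollary}
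Let $\mathcal A$ be a compact set of incompatible families, with $d$, $N$ and $K$ fixed. There is a single finite-dimensional Bell-local pair with which every $A\in\mathcal A$ violates $J\ge0$ on some state.
\end{corollary}

\begin{proof}
A pair and a state that give $J<0$ for one family do so for all nearby families. So finitely many Bell-local pairs cover $\mathcal A$. Their direct sum is Bell-local, because its behaviour on any state is a mixture of behaviours of the summands.
\end{proof}

\section{Conclusion}

With two parties, incompatibility implies Bell non-locality for two dichotomic measurements and in no other scenario. With a third party whose measurements are Bell-local, it implies non-locality in all scenarios and all dimensions. The gap between the two notions thus comes entirely from the fact that Bell-locality is not stable under composition, and the compatible families are exactly its stable part.

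Several questions remain. First, our three parties use different measurements. We have not settled the question of \cite{PGQ24}, in which all parties use the same family and the dimension exceeds two; it is tied to the open problems on entanglement annihilating and tensor-stable positive maps \cite{AMH23,MRW16}. Second, the violation we construct is small, and the two sides of \eqref{eq:main} differ. It would be interesting to know whether $\Delta(A)$ is linear in $\delta(A)$ near the compatibility threshold. Third, our local model uses in an essential way that one of the two measurements is dichotomic. An equally explicit criterion for arbitrary pairs would be desirable.

\end{document}
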